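\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,cases}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{altthm}{Theorem}
\renewcommand{\thealtthm}{\Alph{altthm}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Nonnegative Solutions with Zero Initial Data of\\ Nonlinear Fully Fractional Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the initial value problem
\[
(\partial_t-\Delta)^\alpha u=u^\lambda\quad\text{in }\R^n\times\R,\qquad u=0\quad\text{in }\R^n\times(-\infty,0),
\]
with $u^\lambda\in L^p$ on bounded time intervals. Taliaferro solved it up to multiplicative constants and asked for which $\lambda$ the equation itself has a nontrivial nonnegative solution. We answer this question for all $\alpha$ and $\lambda$ when $p$ is below an explicit number $p_0>1$, and for all $p$ when $\lambda$ is Sobolev subcritical. For $p=1$, a solution exists exactly when $\lambda$ exceeds the Fujita exponent, although self-similar solutions with Gaussian decay cease to exist at the Sobolev exponent. For $\alpha=1$ this extends Haraux--Weissler nonuniqueness to every $\lambda>1+2/n$. For $\alpha\le2$ we find a second obstruction, which excludes every $\lambda$ once $p\ge\max\{2,1+1/\alpha\}$. An intermediate range of $p$ remains open for critical and supercritical $\lambda$.
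\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns nontrivial nonnegative solutions of
\begin{numcases}{}
(\partial_t-\Delta)^\alpha u=u^\lambda &in $\R^n\times\R$, $n\ge1$ \label{ex1}\\
u=0 &in $\R^n\times(-\infty,0)$, \label{ex2}
\end{numcases}
where $\alpha,\lambda>0$. Taliaferro \cite{T2} calls this the \emph{exact problem}. In \cite{T1,T2} he studied the \emph{super}, \emph{approximate}, and \emph{sub problems}, in which \eqref{ex1} is relaxed to
\[
(\partial_t-\Delta)^\alpha u\ge u^\lambda,\qquad
C_1u^\lambda\le(\partial_t-\Delta)^\alpha u\le C_2u^\lambda,\qquad
0\le(\partial_t-\Delta)^\alpha u\le u^\lambda,
\]
respectively. Here the constants $0<C_1<C_2$ may be chosen freely. He left as an open question \cite[Section 2.2]{T2} for which $\lambda$ the exact problem has a nontrivial nonnegative solution. We show that
\begin{enumerate}
\item[(i)] below the Sobolev exponent, the exact problem has a self-similar solution whenever the approximate problem is solvable;
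\item[(ii)] from the Sobolev exponent on, it has no self-similar solution with Gaussian decay, but it has solutions that issue from a compact set of positive dimension; and
\item[(iii)] for $\alpha\le2$, sufficiently integrable solutions vanish, including in a range where the approximate problem has nontrivial solutions.
\end{enumerate}
We also settle the borderline cases of the approximate and sub problems omitted in \cite{T1,T2}.

We work with the definition of the operator given in \cite{T1}. Let
\[
\Phi_\alpha(x,t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)}\frac{e^{-|x|^2/(4t)}}{(4\pi t)^{n/2}}\chi_{(0,\infty)}(t),\qquad J_\alpha f=\Phi_\alpha*f,
\]
with the convolution taken in $\R^n\times\R$, and let
\[
X^p=\bigcap_{T\in\R}L^p(\R^n\times(-\infty,T)),\qquad Y^p_\alpha=J_\alpha(X^p).
\]
Suppose that
\begin{equation}\label{ap}
\Big(p>1\text{ and }0<\alpha<\frac{n+2}{2p}\Big)\quad\text{or}\quad\Big(p=1\text{ and }0<\alpha\le\frac{n+2}2\Big).
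\end{equation}
By \cite{T1}, $J_\alpha$ then maps $X^p$ injectively into $L^p_{\rm loc}$, and $J_\alpha f$ vanishes for $t<0$ exactly when $f$ does. The operator $(\partial_t-\Delta)^\alpha:Y^p_\alpha\to X^p$ is its inverse.

For $0<\alpha<1$, equation \eqref{ex1} has received attention since \cite{T2}. Ferreira and de Pablo \cite{FP} found the Fujita exponent and blow-up rates for bounded solutions with prescribed memory. Sire, Wei, Wu, and Ye \cite{SWWY} classified backward self-similar solutions obeying a type I bound, up to the Sobolev exponent. Guo, Ouyang, and Xie \cite{GOX} proved an optimal Liouville theorem for entire classical solutions. These results concern locally bounded solutions, whereas the solutions constructed here are singular at $t=0$. Earlier work on $\alpha=1$ is discussed in Sections \ref{sec2.2} and \ref{sec2.3}.

\section{Statement and relevance of results}\label{sec2}

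In this section $\alpha$ and $p$ satisfy \eqref{ap}, and a problem is called \emph{solvable} if it has a nontrivial nonnegative solution in $Y^p_\alpha$. For $\lambda>1$ and real $d\ge0$ put
\begin{equation}\label{par}
\beta=\frac{\alpha}{\lambda-1},\qquad
\kappa=2\alpha\frac{\lambda+1}{\lambda-1}=2\alpha+4\beta,\qquad
P(d)=\frac{d+2}{2\alpha}\Big(1-\frac1\lambda\Big)=\frac{d+2}{2\lambda\beta}.
\end{equation}
Thus $\kappa$ is the dimension in which $\lambda$ is the Sobolev exponent: $n<\kappa$ if and only if $(n-2\alpha)\lambda<n+2\alpha$. Let
\[
k=\text{the largest integer such that }k\le n\text{ and }k<\kappa,
\]
and, as in \cite{T2}, let
\[
E=\{(\lambda,\alpha):\lambda>1\text{ and }p<P(n)\}.
\]
We call $\{(\lambda,\alpha):\lambda>1,\ p=P(n)\}$ the \emph{critical curve}. The known results on the three relaxed problems are as follows.

\begin{altthm}[{\cite[Theorems 2.1--2.3]{T2}, \cite{T1}}]\label{thmA}
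Let $\lambda>0$.
\begin{enumerate}
\item[(a)] The super problem is solvable if and only if either $\lambda=1$, or $\lambda>1$ and $P(n)>1$.
\item[(b)] If $p=1$ or $(\lambda,\alpha)$ is off the critical curve, the approximate problem is solvable if and only if $(\lambda,\alpha)\in E$.
\item[(c)] Off the critical curve, the sub problem is solvable if and only if $\lambda<1$ or $(\lambda,\alpha)\in E$.
\end{enumerate}
\end{altthm}

\subsection{The exact problem}\label{sec2.1}

Our main result is the following.

\begin{thm}\label{main}
Let $\lambda>0$.
\begin{enumerate}
\item[(i)] If $\lambda>1$ and $p<P(k)$, the exact problem has a solution $u\in Y^p_\alpha$ which, for $t>0$, is continuous and satisfies $0<u\le Ct^{-\beta}$.
\item[(ii)] If $(\lambda,\alpha)\notin E$, the exact problem is not solvable.
\item[(iii)] If $\lambda>1$, $\alpha\le2$, and $p\ge P(\kappa)$, the exact problem is not solvable.
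\end{enumerate}
\end{thm}

If $n<\kappa$, then $k=n$, and (i) and (ii) are complementary. If $n\ge\kappa$, then $j=k+1$ satisfies $2\alpha<\kappa\le j\le n$. Since $2\lambda\beta=\alpha+\kappa/2$, we then have
\begin{equation}\label{p0}
P(k)\ge p_0(n,\alpha):=\min\Big\{\frac{2(j+1)}{j+2\alpha}:\ j\in\mathbb Z,\ 2\alpha<j\le n\Big\}>1.
\end{equation}
We set $p_0=\infty$ when $n\le2\alpha$. This gives the following answer to the question in \cite{T2}.

\begin{cor}\label{cor1}
Suppose that $p<p_0(n,\alpha)$ or that $(n-2\alpha)\lambda<n+2\alpha$. Then the exact problem is solvable if and only if $(\lambda,\alpha)\in E$. In particular, it has a nontrivial nonnegative solution in $Y^1_\alpha$ if and only if
\[
\alpha<\frac{n+2}2\quad\text{and}\quad\lambda>1+\frac{2\alpha}{n+2-2\alpha}.
\]
\end{cor}

In these cases Theorem \ref{thmA}(b) therefore holds with $C_1=C_2=1$. This is false in general. Indeed,
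\[
P(\kappa)=\frac1\lambda\cdot2+\Big(1-\frac1\lambda\Big)\Big(1+\frac1\alpha\Big),
\]
so Theorem \ref{main}(iii) has the following consequence.

\begin{cor}\label{cor2}
If $\alpha\le2$ and $p\ge\max\{2,1+1/\alpha\}$, the exact problem is not solvable for any $\lambda>0$, although the approximate problem is solvable for all large $\lambda$.
\end{cor}

For example, when $\alpha=1$ and $n\ge3$, the two corollaries determine all admissible $\lambda$ for $1\le p<8/5$ and for $p\ge2$. Theorem \ref{main} leaves exactly the following cases undecided.

\medskip
\noindent{\bf Open question.} Let $n\ge\kappa$. Is the exact problem solvable when $\alpha\le2$ and $P(k)\le p<P(\kappa)$, or when $\alpha>2$ and $P(k)\le p<P(n)$?
\medskip

The first of these intervals has length $(\kappa-k)/(2\lambda\beta)$, which tends to zero as $\kappa$ decreases to an integer.

\subsection{Self-similar solutions}\label{sec2.2}

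The solution of the approximate problem found in \cite{T2} has the form
\begin{equation}\label{ss}
u(x,t)=t^{-\beta}w(x/\sqrt t)\quad\text{for }t>0,\qquad u(x,t)=0\quad\text{for }t\le0,
\end{equation}
with profile $w_\alpha(z)=e^{-|z|^2/4}(1+|z|^2)^{\lambda\beta-(n+2)/2}$. It is modelled on the next result, which we quote in the form given in \cite{T2}.

\begin{altthm}[Haraux and Weissler \cite{HW}]\label{thmB}
If $\alpha=1$, $(\lambda,1)\in E$, and $(n-2)\lambda<n+2$, the exact problem has a solution \eqref{ss} with $w$ radial and $w/w_1$ bounded between positive constants.
\end{altthm}

For $\alpha=1$, Escobedo and Kavian \cite{EK} gave a variational proof in a space with Gaussian weight, and a Pohozaev identity excludes such profiles for larger $\lambda$. Using integral versions of these two ideas, we obtain the sharp result for every $\alpha$.

\begin{thm}\label{self}
Let $(\lambda,\alpha)\in E$. The exact problem has a nontrivial solution in $Y^p_\alpha$ of the form \eqref{ss} with $0\le w\le Ce^{-|z|^2/4}$ if and only if $(n-2\alpha)\lambda<n+2\alpha$. In that case $w$ can be chosen radial, and for every such solution $w/w_\alpha$ is bounded between positive constants.
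\end{thm}

\subsection{The classical case}\label{sec2.3}

\begin{cor}\label{cor3}
Let $\alpha=1$ and $\lambda>1+2/n$. Then $k(\lambda-1)/2>1$, and $u_t-\Delta u=u^\lambda$ has a positive classical solution in $\R^n\times(0,\infty)$ such that $u\le Ct^{-1/(\lambda-1)}$ and
\[
\lim_{t\to0^+}\|u(\cdot,t)\|_{L^r(\R^n)}=0\qquad\text{for }1\le r<k(\lambda-1)/2.
\]
\end{cor}

For $(n-2)\lambda<n+2$ this is the theorem of \cite{HW}. Glogi\'c, Hofmanov\'a, Lange, and Luongo \cite{GHLL} proved nonuniqueness in $L^r$, $1\le r<n(\lambda-1)/2$, for $n\ge3$ and $\lambda$ below the Joseph--Lundgren exponent, starting from nonzero singular data. When $k<n$, our range of $r$ is smaller than theirs. On the other hand, our initial datum is zero, the solution is global, and $\lambda$ has no upper bound. We know of no earlier result of this kind for $(n-2)\lambda\ge n+2$. By Theorem \ref{J3} below, no such solution belongs to $L^{2\lambda}(\R^n\times(0,T))$.

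\subsection{The approximate and sub problems}\label{sec2.4}

Finally we remove the exceptions from Theorem \ref{thmA}.

\begin{thm}\label{curve}
On the critical curve, the approximate problem is never solvable, and the sub problem is solvable if and only if $p=1$.
\end{thm}

\section{$J_\alpha$ version of results}\label{sec3}

When \eqref{ap} holds, a nonnegative function $u$ solves the exact problem in $Y^p_\alpha$ if and only if $u^\lambda\in X^p$ and
\begin{equation}\label{J}
u=J_\alpha(u^\lambda),\qquad u=0\text{ for }t<0.
\end{equation}
Equation \eqref{J} makes sense for all $\alpha>0$, so from now on we assume only that $\alpha>0$ and $\lambda>1$.

We also consider \eqref{J} in $\R^d\times\R$ for other integers $d\ge0$, where $\R^0$ is a point of unit mass. The symbols $\Phi_\alpha$, $J_\alpha$, and $S(t)=e^{t\Delta}$ refer to the dimension of the variable at hand. We write
\[
\delta=\frac{d+2}2-\lambda\beta,\qquad\gamma(z)=e^{-|z|^2/4},\qquad W(z)=\gamma(z)(1+|z|^2)^{-\delta}\quad(z\in\R^d).
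\]
Note that $\delta>0$ if and only if $P(d)>1$.

\begin{thm}\label{J1}
Let $d\ge0$ be an integer with $P(d)>1$. Then \eqref{J} has a nontrivial solution in $\R^d\times\R$ of the form \eqref{ss} with $0\le w\le C\gamma$ if and only if $d<\kappa$. In that case $w$ can be chosen radial. Every such $w$ agrees a.e.\ with a continuous function satisfying $cW\le w\le CW$ for some $c,C>0$.
\end{thm}

A solution in $d<n$ variables also solves \eqref{J} in $\R^n\times\R$, but it lies in no $L^p$ space. The next theorem localizes it. Write $x=(x',x'')\in\R^d\times\R^{n-d}$. For a nonempty bounded open set $\Omega\subset\R^{n-d}$, put
\begin{equation}\label{Z}
\rho(x'')=\operatorname{dist}(x'',\R^{n-d}\setminus\Omega),\qquad Z(\cdot,t)=S(t)\chi_\Omega,\qquad
\Theta(x'',t)=\min\Big\{1,\Big(\frac{At}{\rho(x'')^2}\Big)^N\Big\},
\end{equation}
with $\Theta=1$ where $\rho=0$.

\begin{thm}\label{J2}
Let $d$ be an integer with $0\le d<\min\{n,\kappa\}$ and $P(d)>1$, and let $U(x',t)$ be a solution given by Theorem \ref{J1}. There are $A,N>0$ such that, for every $\Omega$ as above, \eqref{J} has a solution in $\R^n\times\R$ which for $t>0$ is positive, continuous, and satisfies
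\begin{equation}\label{trap}
U(x',t)\big(1-\Theta(x'',t)\big)\le u(x,t)\le U(x',t)Z(x'',t).
\end{equation}
\end{thm}

By \eqref{trap}, the set of points near which $u$ is unbounded is exactly $\{0\}\times\overline\Omega\times\{0\}$. So we obtain infinitely many solutions that are not related by the symmetries of the equation.

\begin{thm}\label{J3}
Let $\alpha\le2$, $P(\kappa)\le p<\infty$, and $T>0$. If $u\ge0$ satisfies \eqref{J} a.e.\ in $\R^n\times(-\infty,T)$ and $u^\lambda\in L^p(\R^n\times(0,T))$, then $u=0$ a.e.\ in $\R^n\times(0,T)$.
\end{thm}

\begin{thm}\label{J4}
Let $p=P(n)\ge1$. There is a nontrivial $f\in X^p$ with $0\le f\le(J_\alpha f)^\lambda$ and $f=0$ for $t<0$ if and only if $p=1$.
\end{thm}

These theorems imply the results of Section \ref{sec2} as follows. Theorem \ref{J4} gives Theorem \ref{curve} for the sub problem. It also gives it for the approximate problem when $p>1$, because a suitable multiple of an approximate solution solves the sub problem. The case $p=1$ is in Theorem \ref{thmA}(b). Exact solutions solve the approximate problem, so Theorem \ref{main}(ii) follows from Theorems \ref{thmA}(b) and \ref{curve}. Theorem \ref{main}(iii) is contained in Theorem \ref{J3}.

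If $P(k)>1$, take $d=k$, and let $u$ be given by Theorem \ref{J1} when $k=n$ and by Theorem \ref{J2} when $k<n$. Since $0\le Z\le1$ and $\int Z\,dx''=|\Omega|$, in both cases
\begin{equation}\label{Lr}
\|u(\cdot,t)\|_{L^r(\R^n)}\le Ct^{\frac k{2r}-\beta},\qquad1\le r\le\infty.
\end{equation}
Taking $r=\lambda p$, we find that $u^\lambda\in X^p$ when $k/2-\lambda\beta p>-1$, that is, when $p<P(k)$. This proves Theorem \ref{main}(i) and, together with Theorem \ref{J1}, Theorem \ref{self}.

If $\alpha=1$ and $\lambda>1+2/n$, then $P(n)>1$, and hence $P(k)>1$ by \eqref{p0}. This says that $k(\lambda-1)>2$. Corollary \ref{cor3} now follows from \eqref{Lr} and interior parabolic regularity.

\section{Preliminary results}\label{sec4}

The letters $c$ and $C$ denote positive constants that may change from line to line. In the first two lemmas, $d$ is an integer with $\delta>0$. For $N\ge0$ and $g\ge0$ on $\R^d$ define
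\[
K_Ng(z)=\int_0^1\tau^Nm(\tau)\int_{\R^d}\Phi_1(z-\sqrt\tau y,1-\tau)g(y)\,dy\,d\tau,\qquad
m(\tau)=\frac{(1-\tau)^{\alpha-1}\tau^{\delta-1}}{\Gamma(\alpha)}.
\]
Note that $m\in L^1(0,1)$. Writing the variable of integration in $J_\alpha$ as $(\sqrt{t\tau}\,y,t\tau)$ and using $\lambda\beta=\alpha+\beta$, we get
\begin{equation}\label{scale}
J_\alpha\big[t^{N-\lambda\beta}g(x/\sqrt t)\chi_{(0,\infty)}(t)\big]=t^{N-\beta}(K_Ng)(x/\sqrt t)\qquad\text{for }t>0.
\end{equation}
Hence \eqref{ss} solves \eqref{J} if and only if
\begin{equation}\label{prof}
w=K_0(w^\lambda).
\end{equation}
After changing $w$ on a null set, we may assume that \eqref{prof} holds everywhere.

\begin{lem}\label{lem1}
Let $w$ be a nontrivial solution of \eqref{prof} with $0\le w\le C\gamma^a$ for some $a>0$. Then
\begin{enumerate}
\item[(i)] $cW\le w\le CW$;
\item[(ii)] $K_N(w^\lambda)\le\varepsilon_Nw$ for constants $\varepsilon_N$ that tend to $0$ as $N\to\infty$;
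\item[(iii)] $w/\gamma$ is bounded and Lipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
For $a>0$ put $a_\tau=\tau+a(1-\tau)$, which lies between $a$ and $1$. Convolving two Gaussians gives
\begin{equation}\label{gauss}
\int\Phi_1(z-\sqrt\tau y,1-\tau)\gamma(y)^a\,dy=a_\tau^{-d/2}\gamma(z)^{a/a_\tau}.
\end{equation}
So $K_0(\gamma^a)\le C\gamma^{\min\{a,1\}}$. Thus $w\le C\gamma^a$ implies $w\le C\gamma^{\min\{\lambda a,1\}}$, and after finitely many steps $w\le C\gamma$. For $a=\lambda$ we have $a/a_\tau\ge1+(1-1/\lambda)\tau$, so \eqref{gauss} yields
\begin{equation}\label{KN}
K_N(w^\lambda)(z)\le C\gamma(z)\int_0^1(1-\tau)^{\alpha-1}\tau^{N+\delta-1}e^{-c\tau|z|^2}d\tau,
\end{equation}
with $c$ and $C$ independent of $N$. Taking $N=0$ and splitting the integral at $\tau=1/2$ gives $w\le CW$.

By the identity
\[
\Phi_1(z-\sqrt\tau y,1-\tau)\gamma(y)=\Phi_1(y-\sqrt\tau z,1-\tau)\gamma(z),
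\]
the bounded function $v=w/\gamma$ satisfies
\begin{equation}\label{veq}
v(z)=\int_0^1m(\tau)\big[S(1-\tau)(\gamma^{\lambda-1}v^\lambda)\big](\sqrt\tau z)\,d\tau.
\end{equation}
If $\tau<1/(2+2|z|^2)$, then $|\sqrt\tau z|\le1$ and $1/2\le1-\tau\le1$, so the bracket is bounded below by a positive constant. Integrating over these $\tau$ gives $v\ge c(1+|z|^2)^{-\delta}$. This proves (i).

Since $\tau^\delta e^{-c\tau|z|^2}\le C(1+|z|^2)^{-\delta}$ for $0<\tau<1$, (i) and \eqref{KN} give (ii) with $\varepsilon_N=C\int_0^1(1-\tau)^{\alpha-1}\tau^{N-1}d\tau$.

For (iii), write $C^{0,0}=L^\infty$ and recall that
\[
\|S(t)g\|_{C^{0,\theta'}}\le Ct^{-(\theta'-\theta)/2}\|g\|_{C^{0,\theta}}\qquad(0\le\theta\le\theta'\le1,\ 0<t\le1).
\]
By \eqref{veq}, $v\in C^{0,\theta}$ therefore implies $v\in C^{0,\min\{1,\theta+\alpha\}}$. Finitely many steps give $v\in C^{0,1}$.
\end{proof}

We next put \eqref{prof} in symmetric form. Let $\ell=\lambda+1$ and $w=\gamma^{1/\ell}\psi$. Then \eqref{prof} becomes
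\begin{equation}\label{psi}
\psi=H(\psi^\lambda),
\end{equation}
where $H$ is the integral operator with kernel
\[
H(z,y)=\int_0^1m(\tau)H_\tau(z,y)\,d\tau,\qquad
H_\tau(z,y)=\gamma(z)^{-1/\ell}\Phi_1(z-\sqrt\tau y,1-\tau)\gamma(y)^{\lambda/\ell}.
\]
Set $X=(1+\sqrt\tau)/(1-\sqrt\tau)$ and $c_0=\frac14(\frac12-\frac1\ell)>0$. Expanding the exponent gives
\begin{equation}\label{Htau}
H_\tau(z,y)=\frac{e^{-c_0(|z|^2+|y|^2)}}{(4\pi(1-\tau))^{d/2}}\exp\Big(-\frac{X|z-y|^2+X^{-1}|z+y|^2}{16}\Big).
\end{equation}
In particular, $H$ is symmetric and commutes with orthogonal transformations.

\begin{lem}\label{lem2}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] $H:L^a(\R^d)\to L^b(\R^d)$ is bounded if $1\le a\le b\le\infty$ and $1/a-1/b<2\alpha/d$.
\item[(ii)] If $d<\kappa$, then $H:L^{\ell/\lambda}(\R^d)\to L^\ell(\R^d)$ is compact.
\item[(iii)] If $d\ge\kappa$ and $R\ge1$, then $R^{d-2\alpha}H(Rz,Ry)\le e^{-c_0(R^2-1)(|z|^2+|y|^2)}H(z,y)$.
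\end{enumerate}
\end{lem}

\begin{proof}
Since $X\ge1/(1-\tau)$, we have $H_\tau(z,y)\le2^d\Phi_1(z-y,4(1-\tau))$. By Young's inequality,
\[
\|H_\tau\|_{L^a\to L^b}\le C(1-\tau)^{-\frac d2(\frac1a-\frac1b)},
\]
and (i) follows on integrating against $m$.

In (ii) we have $\lambda/\ell-1/\ell=2\alpha/\kappa<2\alpha/d$. So $H$ is the limit in operator norm of $\int_0^{1-\varepsilon}m(\tau)H_\tau\,d\tau$ as $\varepsilon\to0$. By \eqref{Htau}, these operators have kernels in $L^\ell(\R^{2d})$. Since $\ell/\lambda$ is the exponent conjugate to $\ell$, they are norm limits of operators of finite rank.

For (iii), write $s=\sqrt\tau=(X-1)/(X+1)$. Then $1-\tau=4X/(X+1)^2$, $d\tau=4s(X+1)^{-2}dX$, and $X+1=2X/(1+s)$. Therefore
\begin{equation}\label{HX}
H(z,y)=Ce^{-c_0(|z|^2+|y|^2)}\int_1^\infty X^{\frac d2-\alpha}G(X)\exp\Big(-\frac{X|z-y|^2+X^{-1}|z+y|^2}{16}\Big)\frac{dX}X,
\end{equation}
where $G(X)=s^{2\delta-1}(1+s)^{2\alpha-d}$. The function $G$ is increasing, because $d>2\alpha$ and
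\[
s\,\partial_s\log G=2\delta-1-(d-2\alpha)\frac s{1+s}\ge2\delta-1-\frac{d-2\alpha}2=1+\frac{d-\kappa}2>0.
\]
Replace $(z,y)$ by $(Rz,Ry)$ in the integral in \eqref{HX}, multiply by $R^{d-2\alpha}$, and substitute $Y=R^2X$. The result is
\[
\int_{R^2}^\infty Y^{\frac d2-\alpha}G(Y/R^2)\exp\Big(-\frac{Y|z-y|^2+R^4Y^{-1}|z+y|^2}{16}\Big)\frac{dY}Y,
\]
which is at most its value at $R=1$.
\end{proof}

\begin{lem}\label{lem3}
Given $N\ge1$ and $0<\varepsilon<1$, there is $A>0$, independent of $\Omega$, for which the functions in \eqref{Z} satisfy $1-Z\le\Theta$ and
\[
\big[S(t-\tau)\Theta(\cdot,\tau)\big](x'')\le\big(2(\tau/t)^N+\varepsilon\big)\Theta(x'',t)
\]
whenever $0<\tau<t$ and $\Theta(x'',t)<1$.
\end{lem}

\begin{proof}
Both assertions need only be checked at points where $\Theta(x'',t)<1$. Fix such a point and write $\rho=\rho(x'')$. Define $\eta\in(0,1)$ by $(1-\eta)^{-2N}=2$. For $0<s\le t$, Chebyshev's inequality gives
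\begin{equation}\label{tail}
\int_{|\zeta|\ge\eta\rho}\Phi_1(\zeta,s)\,d\zeta\le\Big(\frac t{\eta^2\rho^2}\Big)^N\int|\zeta|^{2N}\Phi_1(\zeta,1)\,d\zeta\le\varepsilon\,\Theta(x'',t),
\end{equation}
provided $A$ is large in terms of $n-d$, $N$, and $\varepsilon$. If $|\zeta|<\eta\rho$, then $\rho(x''-\zeta)\ge(1-\eta)\rho$. Hence $x''-\zeta\in\Omega$ and
\[
\Theta(x''-\zeta,\tau)\le2(\tau/t)^N\Theta(x'',t).
\]
Since $\Theta\le1$, the two assertions follow from \eqref{tail} with $s=t$ and $s=t-\tau$, respectively.
\end{proof}

The remaining two lemmas prepare the proof of Theorem \ref{J3}. Let $d\mu=\Phi_1(y,1)\,dy$ on $\R^n$, and let
\[
O_rg(y)=\big[S(1-e^{-r})g\big](e^{-r/2}y),\qquad r>0,
\]
be the Ornstein--Uhlenbeck semigroup. It is a symmetric Markov semigroup on $L^2(\mu)$. The Hermite polynomials form an orthonormal basis $\{e_j\}$ with $O_re_j=e^{-\nu_jr}e_j$ and $\nu_j\ge0$. By Stein's theorem \cite[Chapter III, Theorem 1]{St}, for $1<a<\infty$ a symmetric Markov semigroup extends to a bounded holomorphic family of operators on $L^a$ in a sector around $(0,\infty)$. Cauchy's estimates then give
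\begin{equation}\label{stein}
\|\partial_r^iO_r\|_{L^a(\mu)\to L^a(\mu)}\le C_{a,i}\,r^{-i}\qquad(r>0,\ i=0,1,2,\dots).
\end{equation}

For functions of $(y,s)\in\R^n\times\R$, we denote by $\|\cdot\|_a$ and $\langle\cdot,\cdot\rangle$ the $L^a$ norm and the pairing with respect to $d\mu\,ds$. We suppress the variable $y$ and write $D_hg(s)=g(s+h)-g(s)$. For $\sigma>0$ set
\[
L_\sigma g(s)=\int_0^\infty e^{-\sigma r}\frac{(1-e^{-r})^{\alpha-1}}{\Gamma(\alpha)}\,O_r[g(s-r)]\,dr.
\]
This operator preserves positivity and is bounded on every $L^a$.

\begin{lem}\label{lem4}
Let $0<\alpha\le2$ and $\sigma>0$.
\begin{enumerate}
\item[(i)] If $1<a<\infty$, then $\|D_h^3L_\sigma g\|_a\le Ch^\alpha\|g\|_a$ for all $h>0$.
\item[(ii)] Suppose $0\le g\in L^{\ell/\lambda}$ and $V=L_\sigma g\in L^\ell$. Put $I(h)=\langle g,V(\cdot+h)-V(\cdot-h)\rangle$. Then
\[
\int_0^\infty e^{-h/\varepsilon}I(h)\,dh\ge0\qquad\text{for all }\varepsilon>0.
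\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mathcal K(r)$ be the operator-valued kernel of $L_\sigma$, extended by zero to $r\le0$. By \eqref{stein}, in the operator norm on $L^a(\mu)$ we have $\|\mathcal K(r)\|\le Cr^{\alpha-1}$ and $\|\mathcal K'''(r)\|\le Cr^{\alpha-4}$ for $r>0$. Hence
\[
\int_\R\|D_h^3\mathcal K(r)\|\,dr\le C\int_0^{4h}r^{\alpha-1}dr+Ch^3\int_h^\infty r^{\alpha-4}dr\le Ch^\alpha,
\]
and Minkowski's inequality gives (i).

(ii) The functions $\min\{g,i\}$, $i=1,2,\dots$, belong to $L^2$ because $\ell/\lambda<2$, and they increase to $g$. Each of the two terms of $I(h)$ is at most $\|g\|_{\ell/\lambda}\|V\|_\ell$. By monotone convergence in each term, it suffices to prove the inequality for $g\in L^2$.

Write $g=\sum_jg_j(s)e_j$ and $V=\sum_jV_j(s)e_j$, and let $\hat g_j(\omega)=\int e^{-i\omega s}g_j(s)\,ds$. The beta integral gives
\[
\hat V_j(\omega)=\frac{\Gamma(\zeta)}{\Gamma(\zeta+\alpha)}\,\hat g_j(\omega),\qquad\zeta=\sigma+\nu_j+i\omega.
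\]
By Plancherel's theorem and the formula $\int_0^\infty e^{-h/\varepsilon}\sin(h\omega)\,dh=\omega/(\omega^2+\varepsilon^{-2})$,
\begin{equation}\label{planch}
\int_0^\infty e^{-h/\varepsilon}I(h)\,dh=-\frac1\pi\sum_j\int_\R\frac{\omega}{\omega^2+\varepsilon^{-2}}\operatorname{Im}\frac{\Gamma(\zeta)}{\Gamma(\zeta+\alpha)}\,|\hat g_j(\omega)|^2d\omega.
\end{equation}
Let $\omega>0$. An argument of $\Gamma(\zeta+\alpha)/\Gamma(\zeta)$ is
\[
\int_0^\alpha\operatorname{Im}\frac{\Gamma'}{\Gamma}(\zeta+r)\,dr=\int_0^\alpha\sum_{l=0}^\infty\frac{\omega}{|\zeta+r+l|^2}\,dr.
\]
This is positive and increasing in $\alpha$, and at $\alpha=2$ it equals $\arg\zeta+\arg(\zeta+1)<\pi$. So the imaginary part in \eqref{planch} is negative for $\omega>0$. It is odd in $\omega$, and (ii) follows.
\end{proof}

The last lemma is a form of Marchaud's inequality.

\begin{lem}\label{lem5}
Let $v\in L^a$ and $0<\theta<1$. If $\|D_h^4v\|_a\le Ch^\theta$ for all $h>0$, then $\|D_hv\|_a\le C'h^\theta$ for all $h>0$.
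\end{lem}

\begin{proof}
Since $D_{2h}^j=(2+D_h)^jD_h^j$, we have $\|D_h^jv\|_a\le2^{-j}\|D_{2h}^jv\|_a+C\|D_h^{j+1}v\|_a$. Iteration gives
\[
\|D_h^jv\|_a\le C\sum_{i=0}^\infty2^{-ij}\|D^{j+1}_{2^ih}v\|_a.
\]
Apply this with $j=3,2,1$ in turn.
\end{proof}

\section{Proof of Theorems \ref{J1}--\ref{J4}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{J1}]
The last assertion is contained in Lemma \ref{lem1}. If $d=0$, then $d<\kappa$, and the constant $w=(\int_0^1m)^{-1/(\lambda-1)}$ solves \eqref{prof}. Now let $d\ge1$ and put $Q(\phi)=\int\phi\,H\phi\,dz$.

\smallskip
\noindent\underline{Case I.} Suppose $d<\kappa$. By Lemma \ref{lem2}(ii), $Q$ attains its maximum $\Lambda>0$ over the radial functions with $\|\phi\|_{L^{\ell/\lambda}}\le1$. A maximizer has norm one, and we can take it nonnegative because the kernel is positive. As $H\phi$ is radial, the Euler--Lagrange equation is $H\phi=\Lambda\phi^{1/\lambda}$. Hence $\psi=\Lambda^{-1/(\lambda-1)}\phi^{1/\lambda}\in L^\ell$ is a nontrivial solution of \eqref{psi}.

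Fix $0<\eta<2\alpha/d-(\lambda-1)/\ell$. Suppose $\psi\in L^s$ with $\ell\le s<\infty$, and let $1/b=\max\{0,1/s-\eta\}$. Then $0\le\lambda/s-1/b<2\alpha/d$, so $\psi\in L^b$ by Lemma \ref{lem2}(i). After finitely many steps, $\psi\in L^\infty$. Thus $w=\gamma^{1/\ell}\psi$ satisfies the hypotheses of Lemma \ref{lem1} and is the required profile.

\smallskip
\noindent\underline{Case II.} Suppose $d\ge\kappa$, and assume for contradiction that a profile $w$ exists. Let $\psi=\gamma^{-1/\ell}w$ and $\phi=\psi^\lambda$. By Lemma \ref{lem1}, these functions are positive and Lipschitz, and they and their gradients are $O(e^{-c|z|^2})$. For $1\le R\le2$ set
\[
\phi_R(z)=R^{-d\lambda/\ell}\phi(z/R).
\]
Then $\|\phi_R-\phi\|_{L^2}=O(R-1)$, and an integration by parts gives
\[
\frac d{dR}\Big|_{R=1}\int\psi\phi_R\,dz=-\frac{d\lambda}\ell\int\psi^\ell\,dz-\frac\lambda\ell\int z\cdot\nabla(\psi^\ell)\,dz=0.
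\]
Since $H\phi=\psi$ and $H$ is symmetric and bounded on $L^2$,
\begin{equation}\label{poh}
Q(\phi_R)-Q(\phi)=2\int\psi(\phi_R-\phi)\,dz+Q(\phi_R-\phi)=o(R-1).
\end{equation}
On the other hand, $d\ge\kappa$ means that $2d/\ell\le d-2\alpha$. By Lemma \ref{lem2}(iii),
\begin{align*}
Q(\phi_R)&=R^{2d/\ell}\iint H(Rz,Ry)\phi(z)\phi(y)\,dz\,dy\\
&\le\iint e^{-c_0(R^2-1)(|z|^2+|y|^2)}H(z,y)\phi(z)\phi(y)\,dz\,dy\le Q(\phi)-c(R-1).
\end{align*}
This contradicts \eqref{poh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{J2}]
We show that the two bounds in \eqref{trap} are an ordered subsolution and supersolution, and then apply the standard monotone iteration. All functions are extended by zero to $t\le0$. The Gaussian kernel factors, so for $F_1(x',t)\ge0$ and $F_2(x'',t)\ge0$ we have
\begin{equation}\label{prod}
J_\alpha(F_1F_2)(x,t)=\int_0^t\frac{(t-\tau)^{\alpha-1}}{\Gamma(\alpha)}\big[S(t-\tau)F_1(\cdot,\tau)\big](x')\,\big[S(t-\tau)F_2(\cdot,\tau)\big](x'')\,d\tau.
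\end{equation}
By \eqref{scale} and Lemma \ref{lem1}(ii), we can fix $N\ge1$ such that
\begin{equation}\label{small}
J_\alpha(t^NU^\lambda)\le\frac1{4\lambda}\,t^NU.
\end{equation}
Choose $A$ by Lemma \ref{lem3} with $\varepsilon=1/(2\lambda)$, and put
\[
\underline u=U(1-\Theta),\qquad\overline u=UZ.
\]
By that lemma, $0\le\underline u\le\overline u$.

Since $Z^\lambda\le Z$ and $S(t-\tau)Z(\cdot,\tau)=Z(\cdot,t)$, formula \eqref{prod} gives
\[
J_\alpha(\overline u^\lambda)\le J_\alpha(U^\lambda Z)=Z\,J_\alpha(U^\lambda)=\overline u.
\]
We claim also that $J_\alpha(\underline u^\lambda)\ge\underline u$. This is trivial where $\Theta=1$. At a point where $\Theta<1$, we obtain from \eqref{prod}, Lemma \ref{lem3}, and \eqref{small} that
\[
J_\alpha(U^\lambda\Theta)\le\Theta\Big(2t^{-N}J_\alpha(t^NU^\lambda)+\frac1{2\lambda}J_\alpha(U^\lambda)\Big)\le\frac1\lambda U\Theta.
\]
The inequality $(1-\Theta)^\lambda\ge1-\lambda\Theta$ holds everywhere. So at that point
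\[
J_\alpha(\underline u^\lambda)\ge J_\alpha(U^\lambda)-\lambda J_\alpha(U^\lambda\Theta)\ge U-U\Theta=\underline u,
\]
as claimed.

It follows that the sequence $u_0=\underline u$, $u_{j+1}=J_\alpha(u_j^\lambda)$ is nondecreasing and bounded by $\overline u$. By monotone convergence, its limit $u$ satisfies \eqref{J} and \eqref{trap}. Since $\underline u$ is positive on an open subset of every slab $\R^n\times(0,t)$, \eqref{J} shows that $u>0$ for $t>0$.

To prove continuity for $t>t_0>0$, split $u^\lambda$ at time $t_0$. The earlier part is in $L^1$ because $P(d)>1$, and $\Phi_\alpha$ is bounded and continuous when its time variable ranges over a compact subset of $(0,\infty)$. The later part is bounded, and $\Phi_\alpha\in X^1$. So both contributions to $J_\alpha(u^\lambda)$ are continuous for $t>t_0$.
\end{proof}

\begin{rem}
For smooth solutions and $\alpha=1$, the next proof reflects the principle that negative energy forces blow-up \cite{L}; see \cite{FP} for a version with $\alpha<1$. We use the similarity variables of Giga and Kohn \cite{GK}. For $0<\alpha<1$, the Hermite diagonalization in these variables and a monotonicity formula for solutions with a type I bound appear in \cite{SWWY}. Our solutions may be unbounded, so we replace the energy identity by an inequality for time differences, in the spirit of the proof of energy conservation for the Euler equations in \cite{CET}.
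\end{rem}

\begin{proof}[Proof of Theorem \ref{J3}]
Replacing $u$ by $T^\beta u(\sqrt Tx,Tt)$, we may assume that $T=1$. Put
\begin{equation}\label{q}
q=\lambda P(\kappa)=\lambda+1+\frac1\beta=2+\frac{1+\alpha}\beta.
\end{equation}

\noindent\underline{Step 1: change of variables.} Let $v(y,s)=u(e^{-s/2}y,1-e^{-s})$, so that $v=0$ for $s<0$. In \eqref{J}, write the variable of integration as $(\xi,\tau)=(e^{-(s-r)/2}\eta,1-e^{-(s-r)})$. Then $t-\tau=e^{-(s-r)}(1-e^{-r})$, and we obtain
\[
v(s)=\int_0^\infty\frac{(1-e^{-r})^{\alpha-1}}{\Gamma(\alpha)}e^{-\alpha(s-r)}O_r[v^\lambda(s-r)]\,dr.
\]
Consequently the functions $v_\sigma=e^{-\sigma s}v$ and $g_\sigma=e^{-(\sigma+\alpha)s}v^\lambda$ satisfy
\begin{equation}\label{sys}
v_\sigma=L_\sigma g_\sigma,\qquad g_\sigma=(v_{\sigma'})^\lambda,\quad\text{where }\sigma'=\frac{\sigma+\alpha}\lambda.
\end{equation}
By hypothesis, $\iint v^{\lambda p}e^{-(n+2)s/2}\,dy\,ds<\infty$ and $\lambda p\ge q$. Since $\mu$ is a probability measure with bounded density, H\"older's inequality shows that
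\begin{equation}\label{int}
v_\sigma\in L^a\quad\text{for }1\le a\le q\text{ and }\sigma>\frac{n+2}{2\lambda p}.
\end{equation}

\noindent\underline{Step 2: regularity in time.} For $0\le\theta\le1+\alpha$ define $a(\theta)$ by
\[
\frac1{a(\theta)}=\frac{1+\theta/\beta}q.
\]
By \eqref{q}, $1<a(\theta)\le q$. Since $\alpha/\beta=\lambda-1$, it follows from \eqref{sys}, the mean value theorem, and H\"older's inequality that
\begin{equation}\label{chain}
\|D_hg_\sigma\|_{a(\theta+\alpha)}\le C\|v_{\sigma'}\|_q^{\lambda-1}\|D_hv_{\sigma'}\|_{a(\theta)}\qquad(0\le\theta\le1).
\end{equation}

Call $\theta\in[0,1)$ \emph{admissible} if, for every sufficiently large $\sigma$, there is $C$ such that $\|D_hv_\sigma\|_{a(\theta)}\le Ch^\theta$ for all $h>0$. By \eqref{int}, $0$ is admissible. If $\theta$ is admissible, then \eqref{chain} and Lemma \ref{lem4}(i) give, for large $\sigma$,
\[
\|D_h^4v_\sigma\|_{a(\theta+\alpha)}=\|D_h^3L_\sigma D_hg_\sigma\|_{a(\theta+\alpha)}\le Ch^{\theta+\alpha}.
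\]
Also $\|D_h^4v_\sigma\|_{a(0)}\le C$. Since $1/a(\theta)$ is affine in $\theta$, H\"older's inequality yields
\[
\|D_h^4v_\sigma\|_{a(\theta')}\le Ch^{\theta'}\qquad\text{for }0<\theta'\le\theta+\alpha.
\]
By Lemma \ref{lem5}, every such $\theta'<1$ is admissible. After finitely many steps we find that $3/4$ is admissible.

By continuity of translations, $\|D_hv_\sigma\|_q\to0$ as $h\to0$. Hence, for all large $\sigma$,
\[
\|D_hv_\sigma\|_{a(1/2)}\le\|D_hv_\sigma\|_q^{1/3}\|D_hv_\sigma\|_{a(3/4)}^{2/3}=o(h^{1/2}).
\]
By \eqref{chain}, also $\|D_hg_\sigma\|_{a(1/2+\alpha)}=o(h^{1/2})$ for large $\sigma$. The value \eqref{q} of $q$ is exactly the one for which $a(1/2)$ and $a(1/2+\alpha)$ are conjugate exponents. Therefore, for all large $\sigma$,
\begin{equation}\label{flux}
\langle D_hg_\sigma,D_hv_\sigma\rangle=o(h)\qquad\text{as }h\to0^+.
\end{equation}

\noindent\underline{Step 3: conclusion.} Fix $\sigma$ so large that \eqref{flux} holds, that \eqref{int} applies to $\sigma$ and $\sigma'$, and that $b:=(\lambda-1)\sigma-\alpha>0$. Write $V=v_\sigma$ and $g=g_\sigma=e^{bs}V^\lambda$. Since $\ell<q$, we have $V\in L^\ell$ and $g\in L^{\ell/\lambda}$. Thus
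\[
M:=\langle g,V\rangle=\iint e^{bs}V^\ell\,d\mu\,ds<\infty.
\]
H\"older's inequality for the measure $e^{bs}d\mu\,ds$ gives
\[
\langle g,V(\cdot+h)\rangle\le M^{\lambda/\ell}(e^{-bh}M)^{1/\ell}=e^{-bh/\ell}M.
\]
By this and \eqref{flux}, the function $I$ of Lemma \ref{lem4}(ii) satisfies
\[
I(h)=2\langle g,D_hV\rangle+\langle D_hg,D_hV\rangle\le-2(1-e^{-bh/\ell})M+o(h).
\]
If $M>0$, then $I(h)\le-ch$ on some interval $(0,h_0)$. As $I$ is bounded, for small $\varepsilon$ we get
\[
\int_0^\infty e^{-h/\varepsilon}I(h)\,dh\le-c\varepsilon^2+O(e^{-h_0/\varepsilon})<0,
\]
contrary to Lemma \ref{lem4}(ii). Hence $M=0$, and so $u=0$ a.e.\ in $\R^n\times(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{J4}]
The hypothesis $p=P(n)$ says that
\[
\frac1p-\frac1{\lambda p}=\frac{2\alpha}{n+2}.
\]

\noindent\underline{Case I.} Suppose $p>1$. Since $\Phi_\alpha(x,t)\le C(|x|^2+|t|)^{\alpha-(n+2)/2}$, the kernel belongs to weak $L^s(\R^{n+1})$ with $1/s=1-2\alpha/(n+2)$. By the weak Young inequality, $J_\alpha$ is bounded from $L^p(\R^{n+1})$ to $L^{\lambda p}(\R^{n+1})$.

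Let $f$ be a solution, and put $F(T)=\|f\|_{L^p(\R^n\times(-\infty,T))}$. The values of $J_\alpha f$ for $t<T$ depend only on those of $f$ for $t<T$, so $F\le CF^\lambda$. Thus $F$ takes no value in $(0,C^{-1/(\lambda-1)})$. Since $F$ is continuous and $F(0)=0$, it vanishes identically.

\smallskip
\noindent\underline{Case II.} Suppose $p=1$, so that $\lambda\beta=(n+2)/2$. For $B>0$ let
\[
f(x,t)=B\,t^{-\lambda\beta}\Big(\log\frac1t\Big)^{-\frac\lambda{\lambda-1}}\quad\text{if }|x|^2<t<\frac12,
\]
and let $f=0$ elsewhere. For $0<t<1/2$ we have $\int f(x,t)\,dx=cB\,t^{-1}(\log\frac1t)^{-\lambda/(\lambda-1)}$, so $f\in X^1$.

If $|x|^2<t<1/2$ and $|\xi|^2<\tau<t/2$, then $\Phi_\alpha(x-\xi,t-\tau)\ge ct^{\alpha-(n+2)/2}=ct^{-\beta}$. Therefore, wherever $f>0$,
\[
J_\alpha f(x,t)\ge cB\,t^{-\beta}\int_0^{t/2}\Big(\log\frac1\tau\Big)^{-\frac\lambda{\lambda-1}}\frac{d\tau}\tau\ge cB\,t^{-\beta}\Big(\log\frac1t\Big)^{-\frac1{\lambda-1}},
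\]
with $c$ independent of $B$. Hence $(J_\alpha f)^\lambda\ge c^\lambda B^{\lambda-1}f\ge f$ when $B$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CET} P. Constantin, W. E, E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165 (1994) 207--209.

\bibitem{EK} M. Escobedo, O. Kavian, Variational problems related to self-similar solutions of the heat equation, Nonlinear Anal. 11 (1987) 1103--1133.

\bibitem{FP} R. Ferreira, A. de Pablo, Blow-up for a fully fractional heat equation, arXiv:2212.10603.

\bibitem{GK} Y. Giga, R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, Comm. Pure Appl. Math. 38 (1985) 297--319.

\bibitem{GHLL} I. Glogi\'c, M. Hofmanov\'a, T. Lange, E. Luongo, Non-uniqueness of mild solutions to supercritical heat equations, arXiv:2501.17032.

\bibitem{GOX} Y. Guo, Y. Ouyang, J. Xie, An optimal Liouville theorem for the fully fractional heat equation, arXiv:2611.26767.

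\bibitem{HW} A. Haraux, F. B. Weissler, Non-uniqueness for a semilinear initial value problem, Indiana Univ. Math. J. 31 (1982) 167--189.

\bibitem{L} H. A. Levine, Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$, Arch. Rational Mech. Anal. 51 (1973) 371--386.

\bibitem{SWWY} Y. Sire, J. Wei, K. Wu, Z. Ye, Giga--Kohn-type results for the fully fractional heat equation, arXiv:2607.16785.

\bibitem{St} E. M. Stein, Topics in harmonic analysis related to the Littlewood--Paley theory, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{T1} S. D. Taliaferro, Pointwise bounds and blow-up for nonlinear fractional parabolic inequalities, J. Math. Pures Appl. 133 (2020) 287--328.

\bibitem{T2} S. D. Taliaferro, Existence of nonnegative solutions of nonlinear fractional parabolic inequalities, arXiv:2005.06029.

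\end{thebibliography}
\end{document}
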